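# Well groups of degree at least two are computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The well group $U_j$ of a map $f\colon K\to\mathbb R^n$ consists of the homology classes carried by the zero set of every $r$-perturbation of $f$. Franek and Krčál found a computable subgroup $V_j\subseteq U_j$ and proved equality in the top degree for smooth manifolds of dimension between $n+1$ and $2n-3$. We prove that the integral well group $U_j$ is computable for every $j\ge2$, on polyhedra of every dimension. We show that $V_j$ always has finite index in it, and we find the exact range of dimensions in which the two must coincide. With rational coefficients, computing well groups is in general at least as hard as Hilbert's tenth problem over $\mathbb Q$.

## 1. Introduction

Let $f\colon K\to\mathbb R^n$ be a continuous map on a compact space, let $B\subseteq K$ be closed, and let $r>0$. Let $D\subset\mathbb R^n$ be the closed ball of radius $r$ in a fixed norm, and let $S=\partial D$. Put
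$$X=f^{-1}(D),\qquad A=f^{-1}(S),\qquad Z_r(f)=\{g^{-1}(0):\|g-f\|\le r\},$$
where $g$ ranges over all continuous maps. We write $B$ for $B\cap X$ and $(N,B)$ for $(N,N\cap B)$, and we put $C=A\cup B$.

**Throughout, $n\ge2$, $X$ is a compact polyhedron of dimension $m$, and $A,B$ are subpolyhedra.**

Well groups were introduced by Edelsbrunner, Morozov and Patel [EMP]. We use the definition of [FK], with Čech homology and an abelian coefficient group $R$:
$$U_j(R)=\bigcap_{Z\in Z_r(f)}\operatorname{im}\big(\check H_j(Z,B;R)\to H_j(X,B;R)\big).$$
Let $\xi$ generate $H^n(D,S)$ and let $\phi=f^*\xi\in H^n(X,A)$. The *cap image* is
$$V_j(R)=\phi\frown H_{n+j}(X,C;R).$$
For $R=\mathbb Z$ we write $U_j$ and $V_j$.

For algorithms we use the input model of [FK]: $(K,B)$ is a finite simplicial pair, $f$ is simplexwise linear with rational values at the vertices, $r$ is rational, and the norm is $\ell_1$, $\ell_2$ or $\ell_\infty$.

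### Previous results

Well groups were known to be computable for scalar functions [BEMP] and when $\dim K=n$ [CPS]. Triviality of $U_0$ is decidable if $n$ is even or $\dim K\le2n-3$, and undecidable in general for odd $n\geq3$ [FK2].

In positive degrees, the best results we know of are those of Franek and Krčál [FK, Theorems 1–3], who credit the use of the cap product to Patel:

* $V_j\subseteq U_j$, and $V_j$ is computable.
* $U_{m-n}=V_{m-n}$ if $X$ is a smooth orientable manifold, $A=\partial X$, $B=\emptyset$ and $n+1\le m\le2n-3$.

They also prove a vanishing theorem for $U_{m-i}$, in a range of dimensions, when $f|_A\colon A\to S$ extends over the $(i-1)$-skeleton.

They leave open the computability of higher well groups, and the equality above for PL manifolds and for $m>2n-3$. Their Problem 1.2 asks whether $\phi=0$ forces $U_j=0$ for $j\ge(m-n+2)/2$. They present no example with $U_j\neq V_j$ and $j>0$. The later papers [FK3, FKW] compute other invariants of $Z_r(f)$.

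### New results

**Theorem 1.** There is an algorithm that, given $K,B,f,r$ and $j\ge2$, computes generators of $U_j\subseteq H_j(X,B)$. No bound on $\dim K$ is needed. The same holds for $U_j(\mathbb F_p)$, for every prime $p$.

**Theorem 2.** Let $j\ge2$.

* (a) $V_j$ has finite index in $U_j$.
* (b) $U_j=V_j$ if $m-n\le2j-1$. For odd $j$ this also holds if $m-n=2j$.
* (c) For every abelian group $R$, we have $U_j(R)=V_j(R)$ if $m-n\le2j-2$.
* (d) Part (b) is sharp for all $n,j\ge2$. For even $j$ there is an example with $m-n=2j$, $V_j=0$ and $U_j=\mathbb Z/3$. For odd $j$ there is one with $m-n=2j+1$, $V_j=0$ and $U_j=\mathbb Z/2$.

The following corollary answers the two questions about the top degree, and Problem 1.2.

**Corollary 3.** The equality $U_{m-n}=V_{m-n}$ holds for all polyhedra with $m\ge n+2$. It also holds for $m=n+1$ if $X$ is an orientable manifold, $A=\partial X$ and $B=\emptyset$. If $\phi=0$ and $m>n$, then $U_j(R)=0$ for all $j\ge(m-n+2)/2$ and all $R$.

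The last theorem shows that both the degree and the coefficients in Theorem 1 matter.

**Theorem 4.**

* (a) Fix an even $n$, and let $\mathbb F$ be $\mathbb Q$ or $\mathbb F_p$. It is undecidable whether $U_1(\mathbb F)=0$.
* (b) Fix $n,j\ge2$. If both are even, then $U_j(\mathbb Q)=V_j(\mathbb Q)$ in every dimension. Otherwise Hilbert's tenth problem over $\mathbb Q$ reduces to deciding membership in $U_j(\mathbb Q)$.

Undecidability of Hilbert's tenth problem over $\mathbb Q$ is the main result of the recent preprint [OAI]. Granting it, $U_j(\mathbb Q)$ is computable for given $n,j\geq2$ exactly when both are even. None of our proofs uses that preprint.

We do not settle the computability of the integral group $U_1$, and we claim no bound on running time.

**Method.** We ask which cohomology classes can be made to vanish on a perturbed zero set. This is a lifting problem whose fibre is a join, as in Schwarz's theory of the genus of a fibration [Sch]. For coefficients in $\mathbb Q/\mathbb Z$, a rational homotopy argument leaves only finitely many classes to test. Each test reduces to a lifting problem with finite homotopy groups, which can be decided as in Brown [Br].

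## 2. Removable classes

We use the following fact from [FK, Lemma D.1].

**Fact.** If $h\colon(X,A)\to(\mathbb R^n,\mathbb R^n\setminus0)$ is homotopic to $f$ as a map of pairs, then $h^{-1}(0)\in Z_r(f)$.

Call a subpolyhedron $N\subseteq X$ *admissible* if its interior in $X$ contains a member of $Z_r(f)$.

Fix $j\ge1$. Let $K_G$ be the standard simplicial abelian group model of $K(G,j)$, or its realization. We represent classes in $H^j(X,B;G)$ by maps $u\colon(X,B)\to(K_G,0)$. Put
$$E_G=(S\times K_G)\cup(D\times0)\subset D\times K_G .$$

**Definition.** A class $u\in H^j(X,B;G)$ is *removable* if the map
$$(f,u)\colon(X,C)\to(D\times K_G,E_G)$$
is homotopic rel $C$ to a map into $E_G$.

By the homotopy extension property, a homotopy of maps of pairs suffices. So removability depends only on the homotopy classes of $f$ and $u$. It is preserved by coefficient homomorphisms, and $0$ is removable. The definition makes sense for any polyhedral triad $(X;A,B)$ with a map $(X,A)\to(D,S)$, and Section 3 holds in that generality.

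**Lemma 2.1.** A class $u$ is removable if and only if it restricts to zero on $(N,B)$ for some admissible $N$.

*Proof.* Suppose $(f,u)$ is homotopic rel $C$ to $(h,w)\colon X\to E_G$. By the Fact, $h^{-1}(0)\in Z_r(f)$. The map $w$ is zero on the open set $\{|h|<r\}$, which contains a polyhedral neighbourhood of $h^{-1}(0)$.

Conversely, suppose $u$ vanishes on $(N,B)$, where $g^{-1}(0)\subseteq\operatorname{int}N$ and $\|g-f\|\le r$. After a homotopy rel $B$, the map $u$ is zero on $N$. Replacing $g$ by $(1-t)g+tf$ for small $t>0$, we may assume $\|g-f\|<r$. The linear homotopy from $f$ to $g$ then has no zero on $A$.

Let $\rho\colon\mathbb R^n\to D$ be the radial retraction. For large $\lambda$, the map $\rho(\lambda g)$ is homotopic to $f$ as a map $(X,A)\to(D,S)$, and it sends $X\setminus\operatorname{int}N$ into $S$. So $(\rho(\lambda g),u)$ maps $X$ into $E_G$. ∎

Let $F_G$ be the homotopy fibre of $E_G\to K_G$. The space $E_G$ is the homotopy pushout of $S\times K_G\leftarrow S\to D$. Taking homotopy fibres over $K_G$ gives
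$$F_G\simeq S*\Omega K_G\simeq\Sigma^nK(G,j-1).$$

**Lemma 2.2.** Let $j\ge2$. If $\phi\smile u=0$ and $\pi_iF_G=0$ for $n+j\le i<m$, then $u$ is removable.

*Proof.* The space $E_G$ is simply connected, and the pair $(D\times K_G,E_G)=(D,S)\times(K_G,0)$ is $(n+j-1)$-connected. The obstructions to deforming $(f,u)$ into $E_G$ lie in $H^{i+1}(X,C;\pi_iF_G)$ for $n+j-1\le i<m$. The first is the pullback of the fundamental class of the pair, which is $\pm\phi\smile u$. The others lie in zero groups. ∎

For $c\geq1$, the Freudenthal suspension theorem gives
$$\pi_{n+i}\big(\Sigma^nK(G,c)\big)=0\qquad\text{for }c<i\le2c-1.\tag{1}$$

## 3. Divisible coefficients

In this section $j\ge2$. Let $L$ be a free abelian group of finite rank, and put $L_{\mathbb Q}=L\otimes\mathbb Q$ and $T=L_{\mathbb Q}/L$. For a group $\Lambda$ with $L\subseteq\Lambda\subseteq L_{\mathbb Q}$, define
$$Y_\Lambda=(D\times K_\Lambda)\cup_{S\times K_\Lambda}(S\times K_{\Lambda/L}),\qquad W_\Lambda=(D/S)\wedge K_\Lambda .$$

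There are two natural maps out of $Y_\Lambda$.

* The projection $\operatorname{pr}\colon Y_\Lambda\to K_{\Lambda/L}$. It is the bundle with fibre $S*K_L$ associated with the principal bundle $K_\Lambda\to K_{\Lambda/L}$.
* The map $q\colon Y_\Lambda\to W_\Lambda$ that collapses the subspace $E_{\Lambda/L}\subset Y_\Lambda$.

For $\Lambda=L_{\mathbb Q}$ we write simply $Y$ and $W$. The space $W$ is $3$-connected and rational, with finite-dimensional homotopy groups. Its loop space is a rational H-space, so
$$\Omega W\text{ is weakly equivalent to a product of spaces }K(\mathbb Q,i).\tag{2}$$

**Lemma 3.1.** The natural map from $E_T$ to the homotopy fibre $\Phi$ of $q\colon Y\to W$ is a weak equivalence.

*Proof.* The spaces $E_T$, $Y$ and $\Phi$ are simply connected. Since $K_T$ is rationally acyclic, so is $E_T$. Hence $q$ is a rational equivalence, and $\Phi$ is rationally acyclic too.

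Let $p$ be a prime. Both $W=Y/E_T$ and $\Omega W$ have trivial reduced mod $p$ homology. Therefore $E_T\to Y$ and $\Phi\to Y$ are mod $p$ homology isomorphisms, the latter by the Serre spectral sequence.

Thus $E_T\to\Phi$ is a homology isomorphism over $\mathbb Q$ and over every $\mathbb F_p$, hence over $\mathbb Z$. ∎

**Corollary 3.2.**

* (a) $F_T$ is the homotopy fibre of the rationalization $W_L\to W$.
* (b) A class $u\in H^j(X,B;T)$ is removable if and only if there is a map $s\colon X\to Y$ with
$$s|_C=(f,u)|_C,\qquad \operatorname{pr}\circ s=u,\qquad qs\simeq*\ \text{ rel }C.\tag{3}$$

*Proof.* (a) By Lemma 3.1, $F_T$ is the homotopy fibre of $(\operatorname{pr},q)\colon Y\to K_T\times W$. This is also the homotopy fibre of the restriction of $q$ to the fibre $S*K_L\simeq W_L$ of $\operatorname{pr}$.

(b) Since $D$ is convex, $u$ is removable if and only if $(f,u)|_C$ extends to a map $s_0\colon X\to E_T$ with $\operatorname{pr}\circ s_0\simeq u$ rel $C$. Given $s_0$, lift this homotopy rel $C$ along $\operatorname{pr}$ to obtain $s$.

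Conversely, $s$ and a null-homotopy of $qs$ define a map $(X,C)\to(\Phi,E_T)$. By Lemma 3.1 it deforms rel $C$ into $E_T$, which gives $s_0$. ∎

**Lemma 3.3.** If $v\in H^j(X,B;L_{\mathbb Q})$ and $\phi\smile v=0$, then $f\wedge v\colon(X,C)\to(W,*)$ is null-homotopic rel $C$.

*Proof.* Write $K'=K_{L_{\mathbb Q}}$. The ring $H^*(K';\mathbb Q)$ is generated in degree $j$. So the image of $\widetilde H^*(W;\mathbb Q)$ under $(f\wedge v)^*$ is spanned by products $\phi\smile v_1\smile\dots\smile v_k$, where $k\ge1$ and the $v_i$ are coordinates of $v$. These products vanish.

Choose a base point in $S$. Then $f\wedge v$ factors as
$$(X,C)\xrightarrow{\ h\ }(D\wedge K',S\wedge K')\longrightarrow(W,*),$$
where the second map is the quotient map. Thus $h^*=0$ on relative rational cohomology. By naturality of the coboundary, every class in $(h|_C)^*\widetilde H^*(S\wedge K';\mathbb Q)$ extends over $X$.

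Since $D\wedge K'$ is contractible, the quotient map lifts to the based path space $PW$. The lift sends $S\wedge K'$ into $\Omega W$. Composing with $h$ gives a lift $\ell\colon(X,C)\to(PW,\Omega W)$ of $f\wedge v$ such that $\ell|_C$ factors through $h|_C$.

By (2) and the extension property just proved, $\ell|_C$ extends to a map $\ell'\colon X\to\Omega W$. As $PW$ is contractible, $\ell\simeq\ell'$ rel $C$ in $PW$. Projecting this homotopy to $W$ proves the lemma. ∎

**Proposition 3.4.** Let $u\in H^j(X,B;T)$ be removable. Let $v\in H^j(X,B;L_{\mathbb Q})$ satisfy $\phi\smile v=0$, and let $\bar v$ be its reduction modulo $L$. Then $u+\bar v$ is removable.

*Proof.* Write the join $S*K'$ as the quotient of $D\times K'$ that collapses $\{z\}\times K'$ for each $z\in S$. Then $q$ factors as
$$Y\xrightarrow{\ q'\ }S*K'\longrightarrow W.$$
The second map collapses the disc $D\times0$, so it is a homotopy equivalence. The group $K'$ acts by translation on $Y$ and on $S*K'$, and $q'$ is equivariant.

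Take $s$ as in (3). The maps $q's$ and $[f,0]$ from $X$ to $S*K'$ agree on $C$, and both become null-homotopic rel $C$ in $W$. Hence $q's\simeq[f,0]$ rel $C$.

Let $s'=s+v$ be the pointwise translate. Then $\operatorname{pr}\circ s'=u+\bar v$, and $s'=(f,u+\bar v)$ on $C$. Translating the homotopy gives $q's'\simeq[f,v]$ rel $C$. So $qs'\simeq f\wedge v\simeq*$ rel $C$ by Lemma 3.3, and Corollary 3.2(b) applies. ∎

## 4. Well groups are annihilators

Fix $Z=g^{-1}(0)$ with $\|g-f\|\le r$. Choose polyhedral neighbourhoods $X=N_0\supseteq N_1\supseteq\cdots$ of $Z$ with intersection $Z$, and put $M_i=H_j(N_i,B;R)$. By continuity of Čech homology,
$$\check H_j(Z,B;R)=\varprojlim M_i .$$

Let $O_i=A\cup\overline{X\setminus N_i}$ and $A_i=N_i\cap O_i$. For all sufficiently small $t>0$, depending on $i$, the map $g_t=(1-t)g+tf$ has no zero on $O_i$. Pulling back the generator of $H^n(\mathbb R^n,\mathbb R^n\setminus0)$ gives a class $\phi_i\in H^n(N_i,A_i)$ independent of $t$, with $\phi_0=\phi$. Put
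$$I_i=\phi_i\frown H_{n+j}(N_i,A_i\cup B;R)\subseteq M_i .$$

The next lemma is the argument of [FK, Theorem 1].

**Lemma 4.1.** The image of $I_{i+1}$ in $M_i$ contains $I_i$. Consequently $V_j(R)\subseteq U_j(R)$.

*Proof.* Let $A'=N_i\cap O_{i+1}$. For small $t$, the map $g_t$ defines a class in $H^n(N_i,A')$ that restricts to both $\phi_i$ and $\phi_{i+1}$. By excision there is a map
$$H_{n+j}(N_i,A_i\cup B;R)\to H_{n+j}(N_i,A'\cup B;R)\cong H_{n+j}(N_{i+1},A_{i+1}\cup B;R).$$
If it sends $z$ to $z'$, then $\phi_{i+1}\frown z'$ maps to $\phi_i\frown z$, by naturality of the cap product.

Hence every element of $I_0=V_j(R)$ lifts to $\varprojlim M_i$, for every choice of $Z$. ∎

For a subgroup $I$ of a finitely generated abelian group, let $\overline I$ be its *saturation*, the group of elements with a nonzero multiple in $I$. The quotient $\overline I/I$ is finite.

**Proposition 4.2.**

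* (a) For $j\ge1$ and $\mathbb F=\mathbb Q$ or $\mathbb F_p$, the group $U_j(\mathbb F)$ is the annihilator of the removable classes in $H^j(X,B;\mathbb F)$.
* (b) For $j\ge2$, the group $U_j$ is the annihilator of the removable classes in $H^j(X,B;\mathbb Q/\mathbb Z)=\operatorname{Hom}(H_j(X,B),\mathbb Q/\mathbb Z)$.

*Proof.* In both cases, by Lemma 2.1 and duality, the annihilator equals
$$\bigcap_{N\text{ admissible}}\operatorname{im}\big(H_j(N,B;R)\to H_j(X,B;R)\big).\tag{4}$$
This group contains the well group. Conversely, let $a$ belong to (4), and fix $Z$ and the $N_i$ as above. We must lift $a$ to $\varprojlim M_i$.

Over a field, the images of $M_l$ in $M_i$ stabilize as $l\to\infty$. The stable images form an inverse system with surjective maps, and the one in $M_0$ contains $a$. This proves (a).

Over $\mathbb Z$ these images need not stabilize, so we pass to a smaller inverse system.

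*Step 1: for every $i$, the class $a$ lies in the image of $\overline{I_i}$.*

For small $t$ and large $\lambda$, put $f_i=\rho(\lambda g_t)\colon(X,O_i)\to(D,S)$. Let $L=M_i/\overline{I_i}$, a free abelian group. The quotient map defines a class $v\in H^j(N_i,B;L_{\mathbb Q})$. It vanishes on $I_i$, so $\phi_i\smile v=0$.

Fix $k\ge1$, and let $w_k$ be the reduction of $v/k$ modulo $L$. As a homomorphism on $M_i$, it has kernel $\overline{I_i}+kM_i$. By Proposition 3.4 with $u=0$, the class $w_k$ is removable for the triad $(N_i;A_i,B\cap N_i)$ and the map $f_i$.

Deform $(f_i,w_k)$ accordingly to $(h,w)\colon N_i\to E_T$, and extend $h$ over $O_i$ by $f_i$. By the Fact, $h^{-1}(0)\in Z_r(f)$. The open subset $\{|h|<r\}$ of $X$ lies in $N_i$, and $w$ is zero on it. So there is an admissible $N\subseteq N_i$ such that $H_j(N,B)$ maps into $\overline{I_i}+kM_i$.

It follows that $a\in\operatorname{im}(\overline{I_i})+kM_0$ for every $k$. Since $M_0$ is finitely generated, $a\in\operatorname{im}(\overline{I_i})$.

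*Step 2: passing to the limit.*

Let $J_i\subseteq M_i$ be the union of the images of $I_l$ for $l\ge i$. By Lemma 4.1 the union is increasing, and $J_{i+1}$ maps onto $J_i$.

The images of $\overline{J_l}$ in $\overline{J_i}$ decrease with $l$, and they all contain the finite index subgroup $J_i$. So they stabilize. The stable images form an inverse system with surjective maps. By Step 1, the stable image in $M_0$ contains $a$. Hence $a$ lifts to $\varprojlim M_i$. ∎

## 5. Comparison with the cap image

We prove Theorem 2(a)–(c) and Corollary 3.

**Proof of Theorem 2(a).** Let $u\colon H_j(X,B)\to\mathbb Q/\mathbb Z$ vanish on $\overline{V_j}$. The quotient by $\overline{V_j}$ is free, so $u=\bar v$ for a rational class $v$ that vanishes on $V_j$. Then $\phi\smile v=0$.

By Proposition 3.4, adding such a $u$ preserves removability. In particular, every such $u$ is removable. Proposition 4.2 and Lemma 4.1 give
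$$V_j\subseteq U_j\subseteq\overline{V_j}.\qquad∎$$

The proof also shows that removability of a class in $H^j(X,B;\mathbb Q/\mathbb Z)$ depends only on its restriction to $\overline{V_j}$. Every removable class vanishes on $V_j$, because $V_j\subseteq U_j$.

For each character $\chi$ of the finite group $\overline{V_j}/V_j$, choose a class $u_\chi\in H^j(X,B;\mathbb Q/\mathbb Z)$ that restricts to $\chi$ on $\overline{V_j}$. We obtain the finite description
$$U_j=\{a\in\overline{V_j}:\ \chi(a)=0\text{ whenever }u_\chi\text{ is removable}\}.\tag{5}$$

**Proof of Theorem 2(b) and (c).** Let $G=\operatorname{Hom}(R,\mathbb Q/\mathbb Z)$. There is a natural isomorphism
$$H^*(-;G)=\operatorname{Hom}(H_*(-;R),\mathbb Q/\mathbb Z),$$
under which $\langle\phi\smile u,z\rangle=\pm\langle u,\phi\frown z\rangle$.

If $a\notin V_j(R)$, choose $u\in H^j(X,B;G)$ that vanishes on $V_j(R)$ but not on $a$. Then $\phi\smile u=0$. If $u$ is removable, Lemma 2.1 shows that $a\notin U_j(R)$. By Lemma 2.2, it therefore suffices to prove that $\pi_iF_G=0$ for $n+j\le i<m$.

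Formula (1) with $c=j-1$ gives this vanishing for $n+j\le i\le n+2j-3$. That proves (c).

For (b), we have $G=\mathbb Q/\mathbb Z$. Corollary 3.2(a) gives exact sequences
$$0\to\pi_{i+1}(W_{\mathbb Z})\otimes\mathbb Q/\mathbb Z\to\pi_iF_G\to\operatorname{Tors}\pi_i(W_{\mathbb Z})\to0 .$$
Here $\pi_{n+j}W_{\mathbb Z}=\mathbb Z$, and by (1), $\pi_iW_{\mathbb Z}=0$ for $n+j<i\le n+2j-1$. Hence $\pi_iF_G=0$ for $n+j\le i\le n+2j-2$.

If $j$ is odd, then $W_{\mathbb Z}$ is rationally the sphere $S^{n+j}$. Since $n\ge2$, we have $n+j<n+2j<2(n+j)-1$, so $\pi_{n+2j}W_{\mathbb Z}$ is finite. Its tensor product with $\mathbb Q/\mathbb Z$ vanishes. Thus $\pi_{n+2j-1}F_G=0$ as well. ∎

**Proof of Corollary 3.** Everything except the case $m=n+1$ of the equality follows from Theorem 2(c).

In that case we may treat the components of $X$ separately, so let $X$ be connected. Let $u\colon H_1(X)\to\mathbb Q/\mathbb Z$ vanish on $V_1$, and let $G$ be its image. It suffices to show that $u$, regarded as a class in $H^1(X;G)$, is removable.

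The only obstruction lies in $H^{n+1}(X,\partial X;\Pi)$, with local coefficients $\Pi=\pi_{n+1}(D\times K_G,E_G)$. The group $\pi_1X$ maps onto $\pi_1E_G=G$. So, by the relative Hurewicz theorem, the Hurewicz map $\Pi\to H_{n+1}(D\times K_G,E_G)=G$ induces an isomorphism on $\pi_1X$-coinvariants.

By Poincaré duality it induces an isomorphism $H^{n+1}(X,\partial X;\Pi)\to H^{n+1}(X,\partial X;G)\cong G$. This sends the obstruction to $\pm\langle\phi\smile u,[X]\rangle=0$. ∎

## 6. The algorithm

### Lifting problems with finite homotopy groups

We use simplicial sets with *effective homology*, and the following known facts.

1. Finite simplicial sets have effective homology, and so does $K_G$ for finitely generated $G$. Effective homology passes to products. It satisfies two-out-of-three for short exact sequences of chain complexes that are computably split in each degree. Hence it passes to pushouts along inclusions with decidable image. See [RS, Č1].
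2. Let $\psi\colon Y'\to P_0$ be a computable map of simply connected simplicial sets with effective homology. One can compute any finite part $Y'\to P_m\to\dots\to P_0$ of its Moore–Postnikov tower, including the homotopy groups $\pi_i$ of its homotopy fibre. Each $P_i\to P_{i-1}$ is the pullback of the standard fibration $E(\pi_i,i)\to K(\pi_i,i+1)$ along a computable map. See [ČKV, Theorem 3.3].

**Lemma 6.1.** Suppose in addition that the homotopy fibre of $\psi$ is simply connected and has finite homotopy groups. Let $a\colon C\to Y'$ and $b\colon X\to P_0$ be simplicial maps with $\psi a=b|_C$. Then one can decide whether $a$ has a continuous extension $s\colon X\to Y'$ with $\psi s\simeq b$ rel $C$.

*Proof.* The map $Y'\to P_m$ is $(m+1)$-connected, and $P_m\to P_0$ is a Kan fibration. So $s$ exists if and only if $b$ has a simplicial lift to $P_m$ with the prescribed values on $C$.

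The lifts to $P_i$ of a simplicial map $X\to P_{i-1}$ correspond to cochains in the finite group $C^i(X;\pi_i)$ with prescribed coboundary. We can therefore list all lifts, stage by stage. ∎

### A bound on denominators

Let $j\geq2$, $L=\mathbb Z$ and $\Lambda=\frac1d\mathbb Z$, so that $W=W_{\mathbb Q}$. Let $\mu_k\colon W_\Lambda\to W_\Lambda$ be induced by multiplication by $k$ on $\Lambda$. The next lemma kills torsion obstructions by self-maps; compare [Ma, §3].

**Lemma 6.2.** One can compute $k\ge1$ with the following property. A map $h\colon(X,C)\to(W_\Lambda,*)$ is null-homotopic rel $C$ in $W$ if and only if $\mu_kh$ is null-homotopic rel $C$ in $W_\Lambda$.

*Proof.* The "if" direction holds for every $k$, since multiplication by $k$ induces a homeomorphism of $W$.

Let $\Gamma_i=H^i(X,C;\pi_iW_\Lambda)$ for $1\le i\le m$. These finitely generated groups are computable by facts 1 and 2. Let $t$ be the product of the orders of their torsion subgroups, and put $k=t^{tm}$.

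The mapping telescope of $\mu_t$ is $\Sigma^nK(\Lambda[1/t],j)$, the localization of $W_\Lambda$ away from $t$. So the colimit of $\Gamma_i$ under $\mu_{t*}$ is its localization $\Gamma_i[1/t]$. Hence $\mu_{t*}$ is nilpotent on $\operatorname{Tors}\Gamma_i$. That group has at most $t$ elements, so $(\mu_{t*})^t$ annihilates it.

Suppose $h$ is null-homotopic rel $C$ in $W$ and is constant on the $(i-1)$-skeleton. Its values on the $i$-cells define a class $\theta\in\Gamma_i$. If $\theta=0$, then $h$ is homotopic rel $C$ to a map that is constant on the $i$-skeleton.

We claim that $\theta$ is torsion. Let $W[i]$ be the $i$th Postnikov stage of $W$. There is an exact sequence of pointed sets
$$[X/C,\Omega W[i-1]]\to H^i(X,C;\pi_iW)\to[X/C,W[i]].$$
The first map is zero, because $\Omega W[i]\to\Omega W[i-1]$ has a homotopy section by (2). The second map sends the rationalization of $\theta$ to the class of $h$, which is trivial. This proves the claim.

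Consequently $(\mu_t)^th$ is homotopic rel $C$ to a map that is constant on the $i$-skeleton. It is still null-homotopic in $W$. Start with $h$ constant on the $0$-skeleton and repeat this step for $i=1,\dots,m$. ∎

### Proof of Theorem 1

As in [FK, proof of Theorem 2], compute a triangulation of $(X;A,B)$ and a simplicial representative of $f\colon(X,A)\to(D,S)$, with $D$ modelled by a triangulated cross-polytope. Order the vertices so that $f$ is a map of simplicial sets. Cocycles on $X$ are then simplicial maps to the spaces $K_G$.

*Coefficients $\mathbb F_p$.* The group $H^j(X,B;\mathbb F_p)$ is finite. The space $F_{\mathbb F_p}$ is simply connected and has finite reduced homology groups, hence finite homotopy groups. Apply Lemma 6.1 to $E_{\mathbb F_p}\to K_{\mathbb F_p}$ to find the removable classes. Proposition 4.2(a) then gives $U_j(\mathbb F_p)$.

*Integer coefficients.* Compute $V_j$, $\overline{V_j}$ and cocycles representing the classes $u_\chi$ by linear algebra. By (5), it remains to decide whether a given $\mathbb Q/\mathbb Z$-valued cocycle $u$ is removable.

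Choose $\Lambda=\frac1d\mathbb Z$ such that all values of $u$ lie in $\Lambda/\mathbb Z$. The part of $Y$ lying over $K_{\Lambda/\mathbb Z}$ is $Y_\Lambda$. With $k$ from Lemma 6.2, define
$$\psi=(\operatorname{pr},\mu_kq)\colon Y_\Lambda\to K_{\Lambda/\mathbb Z}\times W_\Lambda .$$
Corollary 3.2(b), Lemma 6.2 and homotopy lifting for $\operatorname{pr}$ show that $u$ is removable if and only if $(f,u)|_C$ extends to a map $s\colon X\to Y_\Lambda$ with $\psi s\simeq(u,*)$ rel $C$.

We check the hypotheses of Lemma 6.1. The source and target of $\psi$ are simply connected. They have effective homology by fact 1, and in particular they are of finite type.

The spaces $E_{\Lambda/\mathbb Z}$ and $K_{\Lambda/\mathbb Z}$ are rationally acyclic, so $\psi$ is a rational equivalence. Its homotopy fibre therefore has finite homotopy groups. The fibre is simply connected because $\operatorname{pr}$ has a section and $\pi_2W_\Lambda=0$. So Lemma 6.1 decides whether $u$ is removable. ∎

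## 7. Sharpness

The examples in this section and the next use two observations.

**Realization.** Let $(X;A,B)$ be a finite simplicial triad with a simplicial map from $A$ to the $\ell_1$ unit sphere $S$. Subdivide so that $A$ is a full subcomplex, send the vertices outside $A$ to $0$, and extend linearly. This gives an input with $K=X$, $r=1$ and $f^{-1}(S)=A$. So it suffices to specify the triad and the homotopy class of $f|_A$.

**Cohomology of $E_G$.** Let $x\in H^j(K_G;G)$ be the fundamental class, let $\sigma$ generate $H^{n-1}(S)$, and put
$$e=n+j-1.$$
For a reduced class $w$ on $K_G$, let $\sigma w$ be the pullback of $\sigma\times w$ along the collapse $E_G\to(S\times K_G)/(S\times0)$. The operation $w\mapsto\sigma w$ commutes with Steenrod squares and, up to sign, with Bocksteins. Moreover, $\sigma w\smile w'=\sigma(w\smile w')$ and $\sigma w\smile\sigma w'=0$ whenever the products are defined.

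If $(f,u)$ deforms rel $C$ to $s\colon X\to E_G$, then $s^*x=u$, and the class $c=s^*(\sigma x)\in H^e(X;G)$ satisfies
$$c|_A=f^*\sigma\smile u|_A.\tag{6}$$

**Proof of Theorem 2(d).** For even $j$, put $p=3$ and $m=n+2j$. For odd $j$, put $p=2$ and $m=n+2j+1$.

Let $K_1=K(\mathbb Z/p,j)$ and $K_2=K(\mathbb Z/p,e)$, with fundamental classes $\iota_1$ and $\iota_2$. Let $X_\infty$ be the simplicial mapping cylinder of
$$(\iota_1,\sigma\times\iota_1)\colon S\times K_1\to K_1\times K_2 .$$
Let $(X,A)$ be the $m$-skeleton of $(X_\infty,S\times K_1)$, which is a finite triangulable pair. Let $B=\emptyset$, and let $f|_A$ be the projection to $S$. Restriction of cohomology from $X_\infty$ to $X$ is bijective below degree $m$ and injective in degree $m$.

Since $e>j$, the class $\iota_1$ identifies $H_j(X)$ with $\mathbb Z/p$. We have
$$\phi\smile\iota_1=\pm\delta(\sigma\times\iota_1)=\pm\delta(\iota_2|_A)=0,$$
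so $V_j=0$.

Suppose $U_j\ne\mathbb Z/p$. By Proposition 4.2(b), some nonzero class in $H^j(X;\mathbb Q/\mathbb Z)$ is removable. Taking a multiple, we find that $u=\iota_1/p$ is removable.

The map $H_e(A)\to H_e(X)=H_e(K_1)\oplus H_e(K_2)$ is onto, so restriction is injective on $H^e(-;\mathbb Q/\mathbb Z)$. Hence (6) forces $c=\iota_2/p$. Let $\beta$ be the Bockstein from $\mathbb Q/\mathbb Z$-cohomology to integral cohomology.

*Even $j$.* The class $\beta x$ has odd degree, so $2\beta(x\smile\beta x)=2(\beta x)^2=0$. Since $K_{\mathbb Q/\mathbb Z}$ is rationally acyclic, $\beta$ is injective there in positive degrees. Thus $2x\smile\beta x=0$, and so $2\sigma x\smile\beta x=0$.

Pulling back gives $2c\smile\beta u=0$ in $H^m(X;\mathbb Q/\mathbb Z)$, hence also on $X_\infty$. Apply $\beta$ and reduce mod $3$. It follows that the product of the mod $3$ Bocksteins of $\iota_2$ and $\iota_1$ vanishes on $K_1\times K_2$. This contradicts the Künneth formula.

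*Odd $j$.* Modulo $2$ we have
$$\sigma\beta x\smile\beta x=\sigma\big(Sq^{j+1}\beta x\big)=Sq^{j+1}(\sigma\beta x).$$
Pulling back gives $Sq^1\iota_2\smile Sq^1\iota_1=Sq^{j+1}Sq^1\iota_2$ in $H^m(X;\mathbb F_2)$, hence also on $X_\infty$. The right side comes from $K_2$, while the left side is a nonzero cross product of classes of positive degree. This again contradicts the Künneth formula. ∎

## 8. Proof of Theorem 4

We encode equations by Whitehead products, following [Č2]. By introducing variables for products, solvability of an integer polynomial equation over $\mathbb Z$ or $\mathbb Q$ reduces to solvability, over the same ring, of a system
$$t_0=1,\qquad\sum_{i,k=0}^{d}a^l_{ik}t_it_k=0\quad\text{for finitely many }l,\tag{7}$$
with integer coefficients.

We use two standard cup product formulas. Let the $\alpha_i$ be $j$-spheres and the $\gamma_i$ be $e$-spheres in a wedge, and let $u$ and $c$ be classes of degrees $j$ and $e$.

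* On a cell attached along $\sum a_{ik}[\alpha_i,\gamma_k]$, the class $c\smile u$ takes the value $\pm\sum a_{ik}u(\alpha_i)c(\gamma_k)$.
* For even $e$, on a cell attached along $\sum a_{ik}[\gamma_i,\gamma_k]$, the class $c^2$ takes the value $\pm2\sum a_{ik}c(\gamma_i)c(\gamma_k)$.

The attaching maps below have explicit piecewise linear representatives. So the complexes can be triangulated algorithmically, as in [Č2].

### Part (a)

Here $j=1$ and $e=n$. Let
$$A=S\times[-1,1],\qquad B=D\times\{\pm1\},\qquad C=A\cup B\cong S^n .$$
Let $f|_A$ be the projection and put $\gamma_0=C$. Wedge $n$-spheres $\gamma_1,\dots,\gamma_d$ onto $C$. Form $X$ by attaching, for each $l$, a $2n$-cell along $\sum a^l_{ik}[\gamma_i,\gamma_k]$. Then $X$ is simply connected, and $H_1(X,B;\mathbb F)=\mathbb F$ is generated by any path joining the two components of $B$.

Suppose (7) has an integer solution. Then $\gamma_i\mapsto t_i\gamma_0$ extends to a retraction $(h,\tau)\colon X\to C$. By the Fact, $h^{-1}(0)\in Z_r(f)$. The map $\tau\colon(X,B)\to([-1,1],\{\pm1\})$ is an isomorphism on $H_1$, and it sends $h^{-1}(0)$ into $\{\pm1\}$. Hence $U_1(\mathbb F)=0$.

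Conversely, suppose $U_1(\mathbb F)=0$. By Proposition 4.2(a) and (4), there is an admissible $N$ none of whose components meets both components of $B$. Choose a function $\tau\colon X\to[-1,1]$ that equals the last coordinate on $B$ and takes only the values $\pm1$ on $N$. As in Lemma 2.1, choose $g$ with $\|g-f\|<r$ and $g^{-1}(0)\subseteq N$.

The map $(g,\tau)$ takes values in $\mathbb R^{n+1}\setminus0$. On $C$ it is linearly homotopic there to the inclusion. Pulling back a generator gives $c\in H^n(X;\mathbb Z)$ with $c(\gamma_0)=1$ and $c^2=0$. The integers $c(\gamma_i)$ solve (7).

Part (a) now follows from the undecidability of Hilbert's tenth problem over $\mathbb Z$.

### Part (b)

If $n$ and $j$ are even, then $F_{\mathbb Q}$ is a rational sphere of odd dimension $e$, so it is a $K(\mathbb Q,e)$. By Lemma 2.2, every rational class vanishing on $V_j(\mathbb Q)$ is removable. Hence $U_j(\mathbb Q)=V_j(\mathbb Q)$.

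In the other cases, let $A=S\times S^j$ and $B=\emptyset$, and let $f|_A$ be the projection. Put
$$X_0=A\cup(D\times*)\subset D\times S^j .$$
Let $\alpha_0$ be the sphere $*\times S^j$ in $A$. Let $\gamma_0\colon\partial(D\times D^j)\to X_0$ be induced by the collapse $D^j\to S^j$, and oriented so that it is homologous to $[A]$. These two maps give a homotopy equivalence $S^j\vee S^e\simeq X_0$. Build $X$ from $X_0$ as follows.

* **If $j$ is even and $n$ is odd,** then $e$ is even. Wedge on $e$-spheres $\gamma_1,\dots,\gamma_d$, and attach cells along $\sum a^l_{ik}[\gamma_i,\gamma_k]$ for each $l$.
* **If $j$ is odd,** wedge on $j$-spheres $\alpha_1,\dots,\alpha_d$ and $e$-spheres $\gamma_1,\dots,\gamma_d$. Attach cells along $\sum a^l_{ik}[\alpha_i,\gamma_k]$ for each $l$, and along $[\alpha_i,\gamma_0]-[\alpha_0,\gamma_i]$ for each $i\geq1$.

We claim that (7) has a rational solution if and only if the homology class of $\alpha_0$ is not in $U_j(\mathbb Q)$. By Proposition 4.2(a), the latter condition says that some removable class $u\in H^j(X;\mathbb Q)$ has $u(\alpha_0)=1$.

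Suppose $(t_i)$ is a rational solution. The map $S^j\to K_{\mathbb Q}$ representing $1$ induces $\kappa\colon X_0\to E_{\mathbb Q}$. The space $E_{\mathbb Q}$ is simply connected and rational, so its Whitehead products are $\mathbb Q$-bilinear. Send $\gamma_i$ to $t_i\kappa_*\gamma_0$ and, for odd $j$, send $\alpha_i$ to $t_i\kappa_*\alpha_0$.

Every attaching map becomes null-homotopic, so $\kappa$ extends to a map $(h,u)\colon X\to E_{\mathbb Q}$. Since $h=f$ on $A$, the class $u$ is removable, and $u(\alpha_0)=1$.

Conversely, let $u$ be removable with $u(\alpha_0)=1$. The class $c$ in (6) then has $c(\gamma_0)=1$.

If $j$ is even, then $c^2=0$ because $(\sigma x)^2=0$. So the numbers $c(\gamma_i)$ solve (7).

If $j$ is odd, then $x^2=0$, and hence $c\smile u=0$. The second family of cells gives $u(\alpha_i)=c(\gamma_i)$. The first family then shows that these numbers solve (7). ∎
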